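\documentclass{amsart}
\usepackage{amssymb}

\title[Support containment for several factors]{Support containment for products of several $\mathfrak{sl}_n$ characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bn}{\boldsymbol\nu}
\newcommand{\be}{\boldsymbol\eta}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bT}{\mathbf T}
\newcommand{\A}{\mathcal A_+}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\pr}{pr}
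\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Horn}{Horn}
\DeclareMathOperator{\Imm}{Imm}

\begin{document}

\begin{abstract}
Dobrovolska and Pylyavskyy gave a condition under which every irreducible constituent of one product of two $\mathfrak{sl}_n$ characters occurs in another such product. We extend their theorem to any number of factors. The supports of $\chi_{\lambda^1}\cdots\chi_{\lambda^k}$ and $\chi_{\nu^1}\cdots\chi_{\nu^k}$ are nested whenever $\sum_j\varphi(\lambda^j)\ge\sum_j\varphi(\nu^j)$ for all $L$-convex functions $\varphi$. More generally, they are nested whenever an associated ratio of minors is bounded on the totally positive Grassmannian. These conditions cover cases that cannot be reached by iterating the two-factor results and using the convexity of the Horn cone.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We write a dominant weight of $\mathfrak{sl}_n$ as a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n=0)$. The corresponding irreducible character $\chi_\lambda$ is the restriction of the Schur function $s_\lambda$ to the torus of $SL_n$. For a tuple $\bl=(\lambda^1,\dots,\lambda^k)$ put $\chi_{\bl}=\prod_j\chi_{\lambda^j}$ and $s_{\bl}=\prod_j s_{\lambda^j}$. The \emph{support} of such a product is the set of all $\kappa$ for which $\chi_\kappa$, respectively $s_\kappa$, occurs in it.

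Let $P_{\lambda,\mu}$ be the set of weights $\tau$ such that each difference $\tau_i-\tau_j$ belongs to the closed interval with endpoints $\lambda_i-\lambda_j$ and $\mu_i-\mu_j$. If $\lambda+\mu=\nu+\rho$ and $\nu,\rho\in P_{\lambda,\mu}$, we call $(\lambda,\mu)\to(\nu,\rho)$ a \emph{balancing move}. Our starting point is the following result.

\begin{theorem}[Dobrovolska--Pylyavskyy \cite{DP}]\label{dp}
For every balancing move $(\lambda,\mu)\to(\nu,\rho)$ we have $\supp\chi_\lambda\chi_\mu\subseteq\supp\chi_\nu\chi_\rho$.
\end{theorem}

Lam, Postnikov and Pylyavskyy conjectured that a balancing move never decreases a multiplicity. This was proved by Speyer \cite{Spe}, and then extended to skew shapes \cite{LN} and to a four functions inequality \cite{Liu}.

Less is known about longer products. The case where $\bn$ is the most balanced tuple is treated in \cite{LPP}. Chari, Fourier and Sagaki \cite{CFS} compare dimensions of products of any length, and compare multiplicities when all weights are multiples of one minuscule weight. In type $A$, these containments come from chains of balancing moves. For supports one can in addition take convex combinations of tuples, as in \cite{FFLP}, because supports are cut out by linear inequalities. We prove a theorem that goes beyond both operations.

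Fix $d\ge1$ and let $\Lambda_d$ be the set of dominant weights with $\lambda_1\le d$. Following \cite{Mur,Spe}, call $\varphi:\Lambda_d\to\R$ \emph{$L$-convex} if $\varphi(\lambda)+\varphi(\mu)\ge\varphi(\nu)+\varphi(\rho)$ for every balancing move in $\Lambda_d$.

\begin{theorem}\label{lconv}
Let $\bl$ and $\bn$ be $k$-tuples of weights in $\Lambda_d$ such that
\begin{equation}\label{order}
\varphi(\lambda^1)+\dots+\varphi(\lambda^k)\ \ge\ \varphi(\nu^1)+\dots+\varphi(\nu^k)
\end{equation}
for every $L$-convex function $\varphi$. Then $\supp\chi_{\bl}\subseteq\supp\chi_{\bn}$.
\end{theorem}

The case $k=2$ contains Theorem \ref{dp}. For larger $k$, a proof of \eqref{order} may involve auxiliary weights which cancel in the end. A common factor cannot in general be cancelled from a containment of supports, or even of modules. For instance, for $\mathfrak{sl}_2$ the product $\chi_{(2,0)}\chi_{(1,0)}$ contains $\chi_{(0,0)}\chi_{(1,0)}$.

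\begin{example}\label{ex}
Let $n\ge9$, and let $e_1,\dots,e_4,e'_1,\dots,e'_4$ be any eight distinct coordinate vectors other than the last one. Let $\gamma$ be a weight with $\gamma_i-\gamma_{i+1}\ge2$ for all $i<n$, and let $d>\gamma_1$. Put $\lambda^j=\gamma+e_j-e'_j$ for $1\le j\le4$, and
$$\bn=(\gamma+e_1+e_4,\ \gamma+e_2+e_3,\ \gamma-e'_1-e'_2,\ \gamma-e'_3-e'_4).$$
Taking coordinatewise maxima and minima gives four balancing moves, in which we omit $\gamma$:
\begin{align*}
(e_1-e'_1,\ e_4)&\to(e_1+e_4,\ -e'_1), & (e_2-e'_2,\ -e'_1)&\to(e_2,\ -e'_1-e'_2),\\
(e_3-e'_3,\ e_2)&\to(e_2+e_3,\ -e'_3), & (e_4-e'_4,\ -e'_3)&\to(e_4,\ -e'_3-e'_4).
\end{align*}
The sum of the four resulting inequalities is \eqref{order}, so $\supp\chi_{\bl}\subseteq\supp\chi_{\bn}$.

However, $\bn$ cannot be reached from $\bl$ by balancing moves and convex combinations, even through real weights. Indeed, after subtracting $\gamma$, the four values of each of our eight coordinates form, up to sign, a point of the standard simplex in $\R^4$. Both operations preserve the simplex, and neither produces a vertex from a non-vertex. For $\bn$ all eight points are vertices, so $\bn$ would have to be reached by integral moves alone. The first move that is not a permutation replaces some pair $\lambda^a,\lambda^b$ by $\gamma+e_a+e_b$ and $\gamma-e'_a-e'_b$. From then on, the scalar product with $e_a-e_b$ is the same for all four weights, and so is the scalar product with $e'_a-e'_b$. No pair $a\ne b$ has both properties for $\bn$.
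\end{example}

We deduce Theorem \ref{lconv} from a stronger statement. Call a real $d\times L$ matrix \emph{positive} if its maximal minors $\Delta_I$, indexed by the $d$-subsets $I$ of $[L]=\{1,\dots,L\}$, are all positive. Fix integers $1\le d\le L$ and $0\le b_1\le\dots\le b_n=L$. Define the \emph{shape} $\sh I\in\Lambda_d$ and the polynomials $D_\lambda$ by
$$(\sh I)_i=\#\{p\in I: p>b_i\},\qquad D_\lambda=\sum_{\sh I=\lambda}\Delta_I.$$
Here is our main result.

\begin{theorem}\label{main}
Let $I_1,\dots,I_k$ have shapes $\lambda^1,\dots,\lambda^k$. Suppose that for some constant $c$ the inequality
\begin{equation}\label{bounded}
\Delta_{I_1}\cdots\Delta_{I_k}\le c\,D_{\nu^1}\cdots D_{\nu^k}
\end{equation}
holds on all positive matrices. Then $\supp s_{\bl}\subseteq\supp s_{\bn}$, and hence $\supp\chi_{\bl}\subseteq\supp\chi_{\bn}$.
\end{theorem}

In particular, every bounded ratio of products of minors gives a family of support containments.

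\begin{corollary}\label{ratio}
Let $0\le a_1\le\dots\le a_L$ be integers, and let $a_I$ be the partition with parts $a_p$, $p\in I$. If $\prod_{j=1}^k\Delta_{I_j}/\prod_{j=1}^k\Delta_{J_j}$ is bounded on positive matrices, then $\supp\prod_js_{a_{I_j}}\subseteq\supp\prod_js_{a_{J_j}}$.
\end{corollary}

Bounded ratios were studied in \cite{FGJ}, and Skandera \cite{Ska} classified those with $k=2$. Not all of them factor into bounded ratios with $k=2$, see \cite{SG}.

We also record that for two factors the hypothesis is the weakest one that is invariant under translation.

\begin{proposition}\label{converse}
Let $\lambda+\mu=\nu+\rho$. Then $\supp\chi_{\lambda+\gamma}\chi_{\mu+\gamma}\subseteq\supp\chi_{\nu+\gamma}\chi_{\rho+\gamma}$ for all dominant $\gamma$ if and only if $\nu,\rho\in P_{\lambda,\mu}$.
\end{proposition}

Our results concern supports only. For general $k$ we do not know whether \eqref{order} or \eqref{bounded} implies an inequality of multiplicities, and we prove no converse.

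The proof of Theorem \ref{main} takes $m$ copies of each tuple, makes an error that is independent of $m$, and lets $m$ grow. Section \ref{hi} shows that the Horn-Klyachko inequalities absorb such an error. Section \ref{tp} turns \eqref{bounded} into an identity with nonnegative coefficients. Section \ref{sf} turns such identities into inclusions between degenerations of products of flag varieties. These steps are put together in Section \ref{proof}.

\section{Horn-Klyachko inequalities}\label{hi}

To a set $R=\{p_1>\dots>p_r\}$ of positive integers we attach the partition $\sigma(R)=(p_1-r,\dots,p_r-1)$. Spectra of Hermitian matrices are listed in weakly decreasing order.

\begin{definition}
A tuple $(R_1,\dots,R_k;K)$ of $r$-subsets of $[d]$, where $1\le r<d$, is \emph{admissible} if $s_{\sigma(K)}$ occurs in $\prod_js_{\sigma(R_j)}$.
\end{definition}

We use the solution of Horn's problem for $k$ summands, due to Klyachko \cite{Kl} and Knutson and Tao \cite{KT}; see \cite{Ful}.

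\begin{theorem}\label{horn}
For weakly decreasing $\alpha^1,\dots,\alpha^k,\beta\in\R^d$ the following are equivalent.
\begin{enumerate}
\item There are Hermitian matrices with spectra $\alpha^1,\dots,\alpha^k$ whose sum has spectrum $\beta$.
\item We have $\sum_p\beta_p=\sum_{j,p}\alpha^j_p$, and $\sum_{p\in K}\beta_p\le\sum_j\sum_{p\in R_j}\alpha^j_p$ for every admissible tuple.
\end{enumerate}
For partitions, these conditions hold if and only if $s_\beta$ occurs in $\prod_js_{\alpha^j}$.
\end{theorem}

For $\lambda\in\Lambda_d$ we regard the conjugate partition $\lambda'$ as a vector in $\R^d$. Given a tuple $\bl$ in $\Lambda_d$, let $\Horn_d(\bl)$ be the compact set of all sums of Hermitian $d\times d$ matrices with spectra $(\lambda^1)',\dots,(\lambda^k)'$. Conjugation of partitions preserves Littlewood-Richardson coefficients. So for a partition $\kappa$ with $\kappa_1\le d$,
\begin{equation}\label{supp}
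\kappa\in\supp s_{\bl}\iff\operatorname{diag}(\kappa')\in\Horn_d(\bl).
\end{equation}
We write $m\bn=(m\nu^1,\dots,m\nu^k)$, and $\|\cdot\|_1$ denotes the trace norm.

\begin{lemma}\label{absorb}
Let $H$ be a Hermitian $d\times d$ matrix. Suppose that there are matrices $H_m\in\Horn_{dm}(m\bn)$, $m\ge1$, such that $\|H_m-H\otimes1_m\|_1$ is bounded. Then $H\in\Horn_d(\bn)$.
\end{lemma}

\begin{proof}
For $R\subseteq[d]$ let $R^{(m)}=\{q\in[dm]:\lceil q/m\rceil\in R\}$. The diagram of $\sigma(R^{(m)})$ arises from that of $\sigma(R)$ by replacing each box with an $m\times m$ square. Occurrence of a Schur function in a product is preserved by conjugating all the partitions. By Theorem \ref{horn}, it is also preserved by multiplying them all by $m$. Hence if $(R_1,\dots,R_k;K)$ is admissible, so is $(R_1^{(m)},\dots,R_k^{(m)};K^{(m)})$.

Let $\beta$ be the spectrum of $H$. The spectrum of $H\otimes1_m$ is $\beta$ with each entry repeated $m$ times, and $(m\nu^j)'$ is obtained from $(\nu^j)'$ in the same way. By Lidskii's theorem \cite[Section III.4]{Bha}, the $\ell^1$-distance between the spectra of two Hermitian matrices is at most the trace norm of their difference. Thus Theorem \ref{horn}, applied to $H_m$, gives
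$$m\sum_{p\in K}\beta_p\le m\sum_j\sum_{p\in R_j}(\nu^j)'_p+O(1).$$
Divide by $m$ and let $m\to\infty$. The trace condition follows in the same way, so Theorem \ref{horn} shows that $H\in\Horn_d(\bn)$.
\end{proof}

\section{Totally positive matrices}\label{tp}

A perfect matching of the symmetric difference of two $d$-subsets $I,J$ is \emph{compatible} with $(I,J)$ if it is noncrossing and each arc joins $I\setminus J$ to $J\setminus I$. We need the Temperley-Lieb immanants of Rhoades and Skandera \cite{RS}, in the form given in \cite[Section 3]{Lam}.

\begin{theorem}\label{tl}
There are functions $\Imm_{\tau,S}$, nonnegative on positive matrices, such that $\Delta_I\Delta_J=\sum_\tau\Imm_{\tau,I\cap J}$ for all $I,J$. The sum is over the matchings $\tau$ compatible with $(I,J)$.
\end{theorem}

\begin{lemma}\label{move}
For every balancing move $(\lambda,\mu)\to(\nu,\rho)$ in $\Lambda_d$, we have $D_\lambda D_\mu\le\binom Ld^2D_\nu D_\rho$ on positive matrices.
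\end{lemma}

\begin{proof}
Put $\delta=\lambda-\mu$ and $\varepsilon=\nu-\rho$. Then $|\varepsilon_i-\varepsilon_j|\le|\delta_i-\delta_j|$ and $\varepsilon_i\equiv\delta_i\pmod2$. So there is a map $\phi:\Z\to\Z$ with $|\phi(x+1)-\phi(x)|=1$ for all $x$ and $\phi(\delta_i)=\varepsilon_i$ for all $i$. Taking $i=n$ gives $\phi(0)=0$.

Let $I,J$ have shapes $\lambda,\mu$, and put
$$h(p)=\#\{q\in I:q>p\}-\#\{q\in J:q>p\}\qquad(0\le p\le L).$$
There is a unique pair $I',J'$ with the same union and intersection as $I,J$ whose corresponding function is $\phi\circ h$. Since $h(0)=0$ and $h(b_i)=\delta_i$, the sets $I',J'$ have size $d$ and shapes $\nu,\rho$.

If $p<q$ is an arc of a matching compatible with $(I,J)$, then $h(p-1)=h(q)$ and $h(p)=h(q-1)$. The same equalities hold for $\phi\circ h$, so the matching is compatible with $(I',J')$. By Theorem \ref{tl}, $\Delta_I\Delta_J\le\Delta_{I'}\Delta_{J'}\le D_\nu D_\rho$. Now sum over $I$ and $J$.
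\end{proof}

Let $\A$ be the semiring of nonnegative real linear combinations of products of maximal minors, regarded as polynomials in the entries of a $d\times L$ matrix. The next lemma combines the initial minor test for total positivity (see \cite{FZ}) with a standard Newton polytope argument (compare \cite{Han}).

\begin{lemma}\label{multiplier}
Let $f,g\in\A$ be nonzero, with $f\le cg$ on positive matrices. Then there are a nonzero $C\in\A$ and a constant $B>0$ such that
$$B^mCg^m-Cf^m\in\A\qquad\text{for all }m\ge1.$$
\end{lemma}

\begin{proof}
Call $\Delta_I$ \emph{initial} if $I$ is the union of $[a]$, for some $a\ge0$, and an interval. Let $x_1,\dots,x_e$ be the initial minors.

Suppose that $\Delta_I$ is not initial. Let $p$ be the smallest element outside $I$, and let $q$ and $s$ be the smallest and largest elements of $I$ above $p$. There is $r\notin I$ with $q<r<s$. With $S=I\setminus\{q,s\}$, we have the Pl\"ucker relation
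$$\Delta_I\,\Delta_{Spr}=\Delta_{Spq}\Delta_{Srs}+\Delta_{Sps}\Delta_{Sqr}.$$
By lexicographic induction on $(s,-p,-q)$, every maximal minor is a subtraction-free rational expression in $x_1,\dots,x_e$.

The initial minors can take arbitrary positive values. To see this, rescale so that $\Delta_{[d]}=1$ and consider matrices $(1_d\,|\,X)$. The remaining initial minors are the determinants of the contiguous square submatrices that meet the bottom row and have their upper right corner in $X$. Each is linear in its corner entry, and the coefficient is $\pm1$ or, up to sign, a smaller such determinant. So we can solve for the entries of $X$ one at a time, starting from the lower left. The resulting matrix is positive by the previous paragraph.

Choose nonzero polynomials $E,f_1,g_1$ in $x_1,\dots,x_e$, with nonnegative coefficients, such that $Ef=f_1$ and $Eg=g_1$. Then $f_1\le cg_1$ on $\R_{>0}^e$. Substituting $x_i=t^{\xi_i}$ and letting $t\to\infty$ shows that the Newton polytope $Q$ of $g_1$ contains that of $f_1$.

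Let $C_1$ be the sum of the monomials whose exponents are the lattice points of $eQ$. Every exponent of $C_1f_1$ lies in $(e+1)Q$. By Carath\'eodory's theorem it equals $\sum_{i=0}^e\theta_iv_i$, where the $v_i$ are vertices of $Q$, $\theta_i\ge0$ and $\sum\theta_i=e+1$. Some $\theta_i$ is at least $1$, so the exponent is the sum of $v_i$ and a lattice point of $eQ$. Hence it is an exponent of $C_1g_1$.

With $C=C_1E$ we therefore have $BCg-Cf\in\A$ for large $B$. Multiplying by $\sum_{i=0}^{m-1}(Bg)^if^{m-1-i}$ finishes the proof.
\end{proof}

\section{Degenerations to Springer fibers}\label{sf}

We now place $k$ flags at $k$ points of a line and let the points collide. Such degenerations are well known. They are related to multiplication of minors in \cite{BKK} and to Specht polynomials in \cite{ST}, and they are used for an inequality with two factors in \cite{GKLX}. We derive the properties we need from two classical results.

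\begin{theorem}[Spaltenstein \cite{Spa}, Hotta--Springer \cite{HS}]\label{springer}
Consider a nilpotent operator on $\C^{dk}$ with $d$ Jordan blocks of size $k$. The variety of complete flags stable under it has pure dimension $k\binom d2$. The classes of its irreducible components are linearly independent in the homology of the flag variety.
\end{theorem}

Let $V$ be a rational representation of $GL_d$ with a $U(d)$-invariant Hermitian inner product. The \emph{moment map} sends $[v]\in\mathbb P(V)$ to the Hermitian matrix $H$ with $\tr(H\xi)=\langle\xi v,v\rangle/\langle v,v\rangle$ for all $\xi\in\mathfrak{gl}_d$.

\begin{theorem}[Mumford {\cite[Appendix]{Nes}}, see also \cite{Bri}]\label{mumford}
The moment image of a closed irreducible $GL_d$-stable subvariety of $\mathbb P(V)$ is determined by its homogeneous coordinate ring, as a graded $GL_d$-module. In particular, it does not depend on the inner product.
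\end{theorem}

Let $W^d_k=\C^d\otimes\C^k$ be the space of $\C^d$-valued polynomials $v(u)$ of degree less than $k$, with the standard inner product on the coefficients. Let $z=(z_1,\dots,z_k)$ have distinct complex coordinates, so that evaluation at $z$ is an isomorphism $W^d_k\to(\C^d)^k$.

Let $\bl$ be a $k$-tuple in $\Lambda_d$, and put $\pi=\sum_j\lambda^j$. To flags $\C^d\supseteq F^j_1\supseteq\dots\supseteq F^j_n$ with $\dim F^j_i=\lambda^j_i$ we attach the chain $M=(M_1,\dots,M_n)$, where
$$M_i=\{v\in W^d_k: v(z_j)\in F^j_i\text{ for all }j\},\qquad\dim M_i=\pi_i.$$
These chains form a closed subvariety $Y_z(\bl)$ of a product of Grassmannians, isomorphic to a product of partial flag varieties.

\begin{definition}
$Y^d(\bl)$ is the set of limits of points of $Y_{tz}(\bl)$ as $t\to0$ in $\C^*$.
\end{definition}

For $\bI=(I_1,\dots,I_k)$ write $\Delta_{\bI}=\prod_j\Delta_{I_j}$ and $\sh\bI=(\sh I_1,\dots,\sh I_k)$. The \emph{content} of $\bI$ is the multiset union of the $I_j$.

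\begin{lemma}\label{inclusion}
\begin{enumerate}
\item $Y^d(\bl)$ depends neither on $z$ nor on the order of the weights in $\bl$.
\item Suppose that $\sum_{\bJ\in\mathcal J}c_{\bJ}\Delta_{\bJ}-\Delta_{\bI}\in\A$, where $\mathcal J$ is finite and all $c_{\bJ}>0$. Then $Y^d(\sh\bI)\subseteq\bigcup Y^d(\sh\bJ)$, the union being over those $\bJ\in\mathcal J$ with the same content as $\bI$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\bT=(T_1,\dots,T_k)$ \emph{standard} if it is a partition of $[dk]$ into $d$-subsets. To complete flags $E^1,\dots,E^k$ in $\C^d$, indexed by dimension, attach the complete flag
$$N_p=\{v\in W^d_k: v(z_j)\in E^j_{\#\{q\in T_j\,:\,q>p\}}\text{ for all }j\},\qquad\dim N_p=dk-p.$$
These flags form a subvariety $Z_z(\bT)$ of the flag variety $Fl$ of $W^d_k$. It is a product of $k$ flag varieties of $\C^d$, and has dimension $k\binom d2$.

The closure of $\bigcup_{t\ne0}Z_{tz}(\bT)\times\{t\}$ in $Fl\times\C$ is irreducible. Its fiber over $0$ is therefore an effective cycle $Z(\bT)$ of dimension $k\binom d2$, homologous to $Z_z(\bT)$. The support of this cycle is the set of limits of points of $Z_{tz}(\bT)$. The flags in $Z_{tz}(\bT)$ are stable under multiplication by $u$ modulo $\prod_j(u-tz_j)$, so their limits are stable under multiplication by $u$ modulo $u^k$. Hence $Z(\bT)$ is a combination of the components in Theorem \ref{springer}, and such a combination is determined by its homology class.

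The classes $\xi_p=c_1(N_{p-1}/N_p)$ generate the cohomology of $Fl$. So a homology class is determined by its pairing with $\exp(\sum y_p\xi_p)$, which is a polynomial in $y$. The degree formula for the flag variety of $\C^d$ gives
$$\int_{Z_z(\bT)}\exp\Big(\sum_py_p\xi_p\Big)=a\prod_j\ \prod_{\substack{p,q\in T_j\\p<q}}(y_q-y_p),$$
where $a\ne0$ depends only on $d$ and $k$. The product on the right is the value of $\Delta_{\bT}$ on the Vandermonde matrix $(y_p^{i-1})$. It follows that $Z(\bT)$ does not depend on $z$, and that
\begin{equation}\label{linear}
\sum_{\bT}c_{\bT}\Delta_{\bT}=0\quad\text{implies}\quad\sum_{\bT}c_{\bT}Z(\bT)=0.
\end{equation}

Say that $\bT$ \emph{covers} $\bl$ if $\#\{q\in T_j:q>dk-\pi_i\}=\lambda^j_i$ for all $i,j$. In this case the projection $N\mapsto(N_{dk-\pi_i})_i$ maps $Z_{tz}(\bT)$ onto $Y_{tz}(\bl)$. By compactness, it maps the support of $Z(\bT)$ onto $Y^d(\bl)$. Every $\bl$ is covered by some $\bT$, so $Y^d(\bl)$ does not depend on $z$. Permuting the weights amounts to permuting $z$. This proves (1).

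For (2), write $\sum c_{\bJ}\Delta_{\bJ}$ as $\Delta_{\bI}$ plus a nonnegative combination of products of minors. Keep only the terms with the same content as $\bI$; the identity remains true. If $p$ occurs $r_p$ times in this content, replace column $p$ by the sum of $r_p$ new columns. Number the new columns in increasing order of $p$, and take the multilinear part of the identity.

Each $\Delta_{\bJ}$ becomes a nonempty sum of standard products $\Delta_{\bT}$, all with sign $+$, and each of these $\bT$ covers $\sh\bJ$. Now apply \eqref{linear}. All the cycles are effective, so the support of a cycle coming from $\bI$ lies in the union of the supports of the cycles coming from $\mathcal J$. Projecting gives (2).
\end{proof}

Let $\pr$ denote orthogonal projection onto a subspace, and let $\tr_u$ be the partial trace over the factor $\C^k$ of $W^d_k$. For a chain $M$ define the Hermitian $d\times d$ matrix
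$$\Phi_d(M)=\sum_i\tr_u\pr(M_i).$$

\begin{lemma}\label{moment}
$\Phi_d(Y^d(\bl))=\Horn_d(\bl)$.
\end{lemma}

\begin{proof}
Embed $Y_z(\bl)$ in $\mathbb P\big(\bigotimes_i\bigwedge^{\pi_i}W^d_k\big)$. For the standard inner product on $W^d_k$, the moment map is $\Phi_d$. For the inner product $\sum_j|v(z_j)|^2$, it is $M\mapsto\sum_j\sum_i\pr(F^j_i)$. As $F^j$ varies, $\sum_i\pr(F^j_i)$ runs over all Hermitian matrices with spectrum $(\lambda^j)'$. By Theorem \ref{mumford}, $\Phi_d(Y_z(\bl))=\Horn_d(\bl)$ for every $z$. The lemma follows from the continuity of $\Phi_d$ and compactness.
\end{proof}

Next we describe the effect of adding or deleting a few factors.

\begin{lemma}\label{extra}
Let $\be$ be an $\ell$-tuple in $\Lambda_d$. For every $M\in Y^d(\bl)$ there is $\widetilde M\in Y^d(\bl,\be)$ with $u^\ell M_i\subseteq\widetilde M_i$ for all $i$. Conversely, for every $\widetilde M\in Y^d(\bl,\be)$ there is $M\in Y^d(\bl)$ with this property.
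\end{lemma}

\begin{proof}
Place flags at $tz_1,\dots,tz_{k+\ell}$. Let $M$ be the chain defined by the first $k$ flags, and $\widetilde M$ the chain defined by all of them. Then $\prod_{j>k}(u-tz_j)\cdot M_i\subseteq\widetilde M_i$. If one of the two chains converges along a sequence $t\to0$, then the other converges along a subsequence, and the inclusion passes to the limit.
\end{proof}

The last lemma is the key step: it trades the number of factors for the size of the matrices. Let $\bl^{\times m}$ be the $km$-tuple made of $m$ copies of $\bl$. Identify $W^d_{km}$ with $W^{dm}_k=W^d_k\otimes\C^m$ by
\begin{equation}\label{split}
v(u)=\sum_{r=0}^{m-1}u^rv_r(u^m)\quad\longleftrightarrow\quad(v_0,\dots,v_{m-1}).
\end{equation}

\begin{lemma}\label{roots}
If $M\in Y^d(\bl)$, then $M\otimes\C^m\in Y^d(\bl^{\times m})$. Moreover, $Y^d(\bl^{\times m})\subseteq Y^{dm}(m\bl)$.
\end{lemma}

\begin{proof}
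Take $z_1,\dots,z_k$ distinct and nonzero. By Lemma \ref{inclusion}(1), we may compute $Y^d(\bl^{\times m})$ using the tuple $\tilde z$ that places the $m$ copies of $\lambda^j$ at the $m$-th roots of $z_j$.

For $t\ne0$, the values $v(t\zeta)$ with $\zeta^m=z_j$ are related to the values $v_r(t^mz_j)$, $0\le r<m$, by an invertible Vandermonde matrix. So requiring each $v(t\zeta)$ to lie in a given subspace of dimension $\lambda^j_i$ amounts to requiring $(v_r(t^mz_j))_r$ to lie in a certain subspace of $\C^{dm}$ of dimension $m\lambda^j_i$. This gives $Y_{t\tilde z}(\bl^{\times m})\subseteq Y_{t^mz}(m\bl)$.

If the given subspaces all equal $F^j_i$, the condition says that $v_r(t^mz_j)\in F^j_i$ for all $r$. So $M\otimes\C^m\in Y_{t\tilde z}(\bl^{\times m})$ whenever $M\in Y_{t^mz}(\bl)$. Both assertions follow by letting $t\to0$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

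\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{bounded}, each $\nu^j$ is a shape. Multiplying the columns after $b_i$ by an arbitrary positive number shows that the two sides of \eqref{bounded} have the same degree in these columns. Hence $\sum_j\lambda^j=\sum_j\nu^j$. Call this sum $\pi$.

We may assume that $d\ge\pi_1$. Indeed, replace $d,L,b_i$ by $d+1,L+1,b_i+1$, and each $I$ by $I^+=\{1\}\cup(I+1)$, which has the same shape. Using $SL_{d+1}$, bring the first column of a positive matrix of the larger size to the first basis vector. Its minors $\Delta_{I^+}$ are then the minors $\Delta_I$ of a positive $d\times L$ matrix. The right side of \eqref{bounded} only gains terms, so the inequality persists, and we can repeat this step.

Now every $\kappa\in\supp s_{\bl}$ has $\kappa_1\le d$. By \eqref{supp}, it suffices to prove that $\Horn_d(\bl)\subseteq\Horn_d(\bn)$.

Apply Lemma \ref{multiplier} to $f=\prod_j\Delta_{I_j}$ and $g=\prod_jD_{\nu^j}$. Write $C$ as a positive combination of products of minors, and fix one of these products. Let $\ell$ be its number of factors and $\be$ its tuple of shapes; neither depends on $m$. Since $B^mCg^m-Cf^m\in\A$, Lemma \ref{inclusion} gives
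\begin{equation}\label{union}
Y^d(\bl^{\times m},\be)\subseteq\bigcup_{\tilde\be\in\Lambda_d^\ell}Y^d(\bn^{\times m},\tilde\be)\qquad\text{for all }m\ge1.
\end{equation}

Let $H\in\Horn_d(\bl)$. By Lemma \ref{moment}, $H=\Phi_d(M)$ for some $M\in Y^d(\bl)$. Fix $m$ and put $M'=M\otimes\C^m$. Then $\Phi_{dm}(M')=H\otimes1_m$, and $M'\in Y^d(\bl^{\times m})$ by Lemma \ref{roots}.

Apply the first part of Lemma \ref{extra}, then \eqref{union}, then the second part of Lemma \ref{extra}. We obtain $\widetilde M\in Y^d(\bl^{\times m},\be)$ and $M''\in Y^d(\bn^{\times m})$ such that
$$u^\ell M'_i+u^\ell M''_i\subseteq\widetilde M_i\qquad\text{in }W^d_{km+\ell}.$$
Here $\dim M'_i=\dim M''_i=m\pi_i$ and $\dim\widetilde M_i\le m\pi_i+\ell d$. Hence $M'_i\cap M''_i$ has codimension at most $2\ell d$ in $M'_i+M''_i$. It follows that $\pr(M''_i)-\pr(M'_i)$ has rank at most $2\ell d$, and its operator norm is at most $1$. A partial trace does not increase the trace norm. So, using the identification \eqref{split},
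$$\|\Phi_{dm}(M'')-H\otimes1_m\|_1\le2n\ell d.$$

By Lemma \ref{roots}, $M''\in Y^{dm}(m\bn)$. By Lemma \ref{moment}, $\Phi_{dm}(M'')\in\Horn_{dm}(m\bn)$. The bound above does not depend on $m$, so Lemma \ref{absorb} gives $H\in\Horn_d(\bn)$.
\end{proof}

It remains to prove the other statements of Section \ref{intro}.

\begin{proof}[Proof of Theorem \ref{lconv}]
Take $L=nd$ and $b_i=id$, so that every weight in $\Lambda_d$ is a shape. Put $c=\binom Ld^2$ and $q(\lambda)=\sum_{i<j}(\lambda_i-\lambda_j)^2$. For a balancing move with $\delta=\lambda-\mu$ and $\varepsilon=\nu-\rho$, the number
$$q(\lambda)+q(\mu)-q(\nu)-q(\rho)=\frac12\sum_{i<j}\big((\delta_i-\delta_j)^2-(\varepsilon_i-\varepsilon_j)^2\big)$$
is a nonnegative integer. It vanishes only if $\varepsilon=\pm\delta$, that is, only if $\{\nu,\rho\}=\{\lambda,\mu\}$.

By Lemma \ref{move}, the function $\varphi(\lambda)=q(\lambda)\log c-\log D_\lambda(X)$ is therefore $L$-convex for every positive matrix $X$. Applying \eqref{order} to it bounds $\prod_jD_{\lambda^j}(X)/\prod_jD_{\nu^j}(X)$ independently of $X$. So \eqref{bounded} holds for any $I_j$ of shape $\lambda^j$, and Theorem \ref{main} applies.
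\end{proof}

\begin{proof}[Proof of Corollary \ref{ratio}]
Take $n>a_L$ and $b_i=\#\{p:a_p<i\}$, so that $\sh I=(a_I)'$. Since $\Delta_J\le D_{\sh J}$ on positive matrices, Theorem \ref{main} applies with $\nu^j=\sh J_j$. Now conjugate all the partitions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{converse}]
The condition is sufficient by Theorem \ref{dp}. For necessity, fix $i<j$. Passing to dual representations if needed, assume that $i+j\le n+1$. For a large integer $N$, let $\gamma_p$ equal $2N$ for $p<i$, $N$ for $i\le p<j$, and $0$ for $p\ge j$.

Let $w$ be the permutation that reverses $[i+j-1]$ and fixes the other indices. Let $\kappa$ be the decreasing rearrangement of $\lambda+\gamma+w(\mu+\gamma)$. Theorem \ref{horn}, applied to diagonal matrices, shows that $s_\kappa$ occurs in $s_{\lambda+\gamma}s_{\mu+\gamma}$. By assumption it then occurs in $s_{\nu+\gamma}s_{\rho+\gamma}$, which has the same degree.

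For $p\le i+j-1$, the sum $\gamma_p+\gamma_{w(p)}$ equals $N$ if $p\in\{i,j\}$ and $2N$ otherwise. Together with the admissible tuples $(\{i\},\{j\};\{i+j-1\})$ and $(\{j\},\{i\};\{i+j-1\})$, this gives
$$\min(\lambda_i+\mu_j,\lambda_j+\mu_i)\le\kappa_{i+j-1}-N\le\min(\nu_i+\rho_j,\nu_j+\rho_i).$$
Since $\lambda+\mu=\nu+\rho$, the inequality between the outer terms says that
$$|(\nu_i-\nu_j)-(\rho_i-\rho_j)|\le|(\lambda_i-\lambda_j)-(\mu_i-\mu_j)|.$$
This holds for all $i<j$, so $\nu,\rho\in P_{\lambda,\mu}$.
\end{proof}

\end{document}
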